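\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GEN}{\mathtt{Gen}}
\DeclareMathOperator{\IND}{\mathtt{Ind}}

\title{Measures on distal classes via Fermat's little theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
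Nekrasov and Snowden proved that a distal Fra\"iss\'e class whose automorphism groups have orders dividing powers of $m$ has finitely many measures: after inverting $m$, the ring carrying its universal measure becomes $\bZ[1/m]^n$, with an explicit bound on $n$. We give a short proof of this theorem, in its general form for oligomorphic groups, that needs no binomial rings and no change of stabilizer class. It is based on the necklace proof of Fermat's little theorem, which gives a formula for lifting a measure from $\bZ/p^j$ to $\bZ/p^{j+1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Harman and Snowden \cite{HS} construct tensor categories from \defn{measures} on a Fra\"iss\'e class $\fF$. Measures are the homomorphisms out of a commutative ring $\Theta(\fF)$, which is given by infinitely many generators and relations (see \S \ref{ss:fraisse}). Two of their examples show how its size can vary:
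\begin{enumerate}
\item For finite sets, $\Theta(\fF)=\bZ[t]$, and the measures form a line.
\item For finite total orders, $\Theta(\fF)=\bZ^4$, and the measures form four points.
\end{enumerate}
For some recent computations, see \cite{BN, CR, posets}.

Nekrasov and Snowden \cite{NS} showed that the behavior in (b) is shared by all distal classes with bounded automorphism groups. Their proof, the only one we know of, rests on three substantial results. The first is that certain variants of $\Theta(\fF)$ are binomial rings, which is proved in \cite[\S 5]{HS} using $\lambda$-rings. The second compares these variants with $\Theta(\fF)$, by extending measures to a larger stabilizer class \cite[Proposition~2.10]{NS}. The third is Ekedahl's classification of finitely generated binomial rings \cite[Theorem~9]{Xantcha}.

In this paper, we give a proof that uses none of the three. Beyond the definitions and the existence of Fra\"iss\'e limits, it needs only basic commutative algebra (chiefly Nakayama's lemma) and the fact that the zeta function of a number field has a simple pole at~$1$.

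\subsection{Results}

Here is the statement; the terms are defined in \S \ref{s:struct}.

\begin{theorem}[{\cite[Theorem~1.1]{NS}}] \label{mainthm}
Let $\fF$ be a Fra\"iss\'e class and let $m$ be a positive integer. Assume:
\begin{enumerate}
\item The number $r$ of minimal marked structures in $\fF$, up to isomorphism, is finite.
\item For every $A \in \fF$, each prime factor of $\# \Aut(A)$ divides $m$.
\end{enumerate}
Then $\Theta(\fF)[1/m] \cong \bZ[1/m]^n$ as rings, where $n \le p^r$ for the least prime $p \nmid m$.
\end{theorem}

Nekrasov and Snowden obtain this from a stronger theorem \cite[Theorem~3.4]{NS}, which applies to oligomorphic groups, weakens (a), and also restricts the values of the measures. We prove all of that theorem as well (Theorem~\ref{mainthm1}).

\subsection{Idea of proof}

Let $G$ be the automorphism group of the Fra\"iss\'e limit. Put $k=\bZ[1/m]$ and $R=\Theta(\fF)[1/m]$, and let $p \nmid m$ be a prime. A $G$-set $Y$ has a class $x \in R$, which behaves like its cardinality. Since no finite structure has an automorphism of order $p$, the cyclic shift on $Y^p$ fixes no $G$-orbit outside the diagonal. The complement of the diagonal therefore consists of $p$ copies of a single $G$-set. Calling its class $q$, we find
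\begin{displaymath}
x^p = x + pq.
\end{displaymath}
We use this identity, and its analog for maps $Y \to X$, in two ways.

\textit{Step 1.} Read it as $x=x^p-pq$. If we know the values of a measure modulo $p^j$, then we know the right side modulo $p^{j+1}$. This lifts every $\bF_p$-valued measure to $\bZ_p$.

\textit{Step 2.} Read it as a rule for lowering the degree of $x^p$, modulo $p$. Used for all $p \nmid m$, this shows that $R$ is a finitely generated $k$-module, and that $R/pR$ is a power of $\bF_p$.

The two steps give $R \otimes \bZ_p \cong \bZ_p^n$ for all $p \nmid m$. Since $\bQ$ is the only number field in which almost all primes split completely, it follows that $R \cong k^n$.

Several ingredients have earlier sources. The counting is the classical necklace argument \cite{Golomb}. The rules satisfied by $-q$ are those of Joyal's $\delta$-rings \cite{Joyal}, and the lifting formula is a ghost component of a Witt vector; see \cite{MR} for the link between necklaces and Witt vectors. A lifting property for measures appears in \cite[\S 5]{HS}, as a consequence of binomiality. Split primes are also the last step of Ekedahl's argument in \cite{Xantcha}. From \cite{NS} we take the filtration by degree and the idea of playing it against divisibility by $p$: Lemma~\ref{lem:size} is our counterpart of \cite[Proposition~3.1]{NS}, and the proofs of Theorem~\ref{mainthm1}(b,c) adapt theirs. That minimal marked structures generate $\Theta(\fF)$ is due to Nekrasov (see \cite[\S 1.4]{NS}).

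\subsection{Outline}

The identity and the lifting are the subject of \S \ref{s:fermat}. The theorem is proved for groups in \S \ref{s:main}, and carried over to Fra\"iss\'e classes in \S \ref{s:struct}.

\subsection{Notation}

All rings are commutative. The following symbols recur:
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!,font=\normalfont]
\item[$G(A)$] the pointwise stabilizer of a finite set $A \subset \Omega$
\item[{$G[A]$}] its setwise stabilizer
\item[$Y^p_X$] the $p$-fold fiber power of $Y$ over $X$
\item[{$[f]$, $[Y/X]$}] the class of a map $f \colon Y \to X$ (\S \ref{ss:meas})
\item[$q(f)$] the Fermat quotient of $f$ (\S \ref{ss:fermat})
\end{description}

\section{Fermat quotients} \label{s:fermat}

\subsection{Overview}

Throughout \S \ref{s:fermat} and \S \ref{s:main}, $(G,\Omega)$ is an \defn{oligomorphic group}, meaning a permutation group with finitely many orbits on each $\Omega^{\ell}$, and $m$ is a positive integer. In this section we fix a prime $p \nmid m$ and assume:
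\begin{description}[align=right,labelwidth=1.75cm,leftmargin=!,font=\normalfont]
\item[$\IND(m)$] The order of $G[A]/G(A)$ divides a power of $m$, for every finite $A \subset \Omega$.
\end{description}
After recalling the definitions, we construct the element $q$ and use it to lift measures.

\subsection{Measures} \label{ss:meas}

By a \defn{$G$-set} we mean a set with a $G$-action having finitely many orbits, each isomorphic to an orbit on some $\Omega^{\ell}$ with $\ell \ge 0$. (These are called $\mathscr{E}(\Omega)$-smooth in \cite{NS}.) Maps of $G$-sets are equivariant. Fiber products and $G$-stable subsets of $G$-sets are again $G$-sets.

\begin{definition}
The ring $\Theta=\Theta(G,\Omega)$ has one generator $[f]=[Y/X]$ for each map of $G$-sets $f \colon Y \to X$ with $X$ transitive, and the following relations:
\begin{enumerate}[label=(M\arabic*)]
\item $[f]=1$ if $f$ is an isomorphism.
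\item $[Y/X]=[Y_1/X]+[Y_2/X]$ if $Y=Y_1 \sqcup Y_2$.
\item $[fg]=[f][g]$ for maps $g \colon Z \to Y$ and $f \colon Y \to X$ of transitive $G$-sets.
\item $[f']=[f]$ if $f'$ is the base change of $f$ along a map $X' \to X$ with $X'$ transitive.
\end{enumerate}
A \defn{measure} valued in a ring $S$ is a ring homomorphism $\Theta \to S$.
\end{definition}

The relations imply that isomorphic maps have the same class. We need two further consequences. Let $Z \to Y \to X$ be maps with $X$ transitive, and suppose there is $c \in \Theta$ such that the preimage in $Z$ of each orbit $O \subset Y$ has class $c$ over $O$. Summing (M3) over the orbits of $Z$ gives
\begin{equation} \label{eq:fiber}
[Z/X] = c \cdot [Y/X].
\end{equation}
By (M4), this applies to $Y_1 \times_X Y_2 \to Y_1 \to X$, and so
\begin{equation} \label{eq:prod}
[Y_1 \times_X Y_2/X] = [Y_1/X] \cdot [Y_2/X].
\end{equation}

\subsection{The filtration} \label{ss:filt}

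Let $Y$ be an orbit on $\Omega^{\ell+d}$ and let $X \subset \Omega^{\ell}$ be its projection to the first $\ell$ coordinates. When $d=1$, the map $Y \to X$ and its class are called \defn{basic}. For general $d$, we can drop the coordinates one at a time, so $[Y/X]$ is a product of $d$ basic classes. Every map $f$ of transitive $G$-sets is isomorphic to such a projection, namely from the graph $\{(f(y),y)\}$. Hence the basic classes generate $\Theta$ as a ring. We write $\Theta_d$ for the additive span of the products of at most $d$ basic classes.

\subsection{Fermat's little theorem} \label{ss:fermat}

Let $f \colon Y \to X$ be a map of $G$-sets with $X$ transitive. Let $\Delta \cong Y$ be the diagonal in $Y^p_X$, and let $\sigma(y_1, \ldots, y_p)=(y_2, \ldots, y_p, y_1)$, an automorphism of $Y^p_X$ over $X$. A \defn{fundamental domain} for $f$ is a $G$-stable subset $D$ such that
\begin{equation} \label{eq:domain}
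Y^p_X = \Delta \sqcup D \sqcup \sigma D \sqcup \cdots \sqcup \sigma^{p-1} D.
\end{equation}

\begin{proposition} \label{prop:fermat}
A fundamental domain $D$ exists. The class $q(f)=[D/X]$, which we call the \defn{Fermat quotient} of $f$, does not depend on the choice of $D$, and
\begin{equation} \label{eq:fermat}
[f]^p = [f] + p \cdot q(f).
\end{equation}
\end{proposition}

\begin{proof}
Suppose $\sigma$ preserves the $G$-orbit of $y=(y_i)_{i \in \bZ/p}$. Then some $\gamma \in G$ satisfies $\gamma y_i=y_{i+1}$ for all $i$. The $y_i$ lie in one orbit of $Y$, which we identify with an orbit on some $\Omega^{\ell}$. If $A \subset \Omega$ is the set of all their coordinates then $\gamma \in G[A]$. By $\IND(m)$, we have $\gamma^e \in G(A)$ for some $e$ prime to $p$. Thus $y_{i+e}=y_i$ for all $i$, and so $y \in \Delta$.

Since $p$ is prime, $\langle \sigma \rangle$ therefore permutes the $G$-orbits outside $\Delta$ in cycles of length $p$. A fundamental domain is exactly a union of one orbit from each cycle. The orbits in a cycle are isomorphic over $X$, so $[D/X]$ is independent of the choice. Taking classes in \eqref{eq:domain} and using \eqref{eq:prod} gives \eqref{eq:fermat}.
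\end{proof}

\begin{lemma} \label{lem:size}
If $f$ is basic then $q(f) \in \Theta_p$. If $Y$ is transitive then $[f]$ divides $q(f)$ in $\Theta$.
\end{lemma}

\begin{proof}
If $f$ is basic and $X \subset \Omega^{\ell}$ then $D$ is a union of orbits on $\Omega^{\ell+p}$ projecting onto $X$, and \S \ref{ss:filt} applies. If $Y$ is transitive then the first projection $D \to Y$ gives $[D/X]=[D/Y][f]$.
\end{proof}

We next compute $q$ in the situation of each defining relation. Let $C$ be the integer polynomial $C(s,t)=((s+t)^p-s^p-t^p)/p$.

\begin{lemma} \label{lem:rules}
With notation as in {\rm (M1)--(M4)}, and writing $f_i$ for $Y_i \to X$, we have:
\begin{enumerate}
\item $q(f)=0$ if $f$ is an isomorphism.
\item $q(f)=q(f_1)+q(f_2)+C([f_1],[f_2])$.
\item $q(fg)=[g]^p q(f)+[f] q(g)$.
\item $q(f')=q(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we exhibit a fundamental domain. Write $D_h$ for one attached to $h$.

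(a) Here $Y^p_X=\Delta$, so we take the empty set.

(b) The set $Y^p_X$ is the disjoint union of the sets $Y_w=Y_{w_1} \times_X \cdots \times_X Y_{w_p}$ over the words $w \in \{1,2\}^p$, and $\sigma$ rotates the words. Take $D_{f_1} \sqcup D_{f_2}$ together with one $Y_w$ for each rotation class of non-constant words. For $0<i<p$, there are $\frac{1}{p} \binom{p}{i}$ such classes with $i$ ones, and each contributes $[f_1]^i [f_2]^{p-i}$ by \eqref{eq:prod}.

(c) Let $\pi \colon Z^p_X \to Y^p_X$ apply $g$ to each coordinate. It commutes with $\sigma$, and the preimage of the diagonal is $Z^p_Y$. We can therefore take $\pi^{-1}(D_f) \sqcup D_g$. The second piece has class $[f] q(g)$ over $X$. For an orbit $O \subset D_f$, the set $\pi^{-1}(O)$ is the fiber product over $O$ of the base changes of $g$ along the $p$ projections $O \to Y$, so it has class $[g]^p$ over $O$. By \eqref{eq:fiber}, the first piece has class $[g]^p q(f)$ over $X$.

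(d) Take $D_f \times_X X'$ and apply (M4).
\end{proof}

\subsection{Lifting measures}

We now carry out Step~1.

\begin{proposition} \label{prop:lift}
Every measure valued in $\bF_p$ is the reduction of one valued in $\bZ_p$.
\end{proposition}

\begin{proof}
It is enough to lift a measure $\mu \colon \Theta \to \bZ/p^j$, with $j \ge 1$, to $\bZ/p^{j+1}$. For each $f$, choose integers $a_f$ and $u_f$ representing $\mu([f])$ and $\mu(q(f))$, and put
\begin{displaymath}
\nu(f) = a_f^p - p u_f \in \bZ/p^{j+1}.
\end{displaymath}
This does not depend on the representatives, as $a \equiv b \pmod{p^j}$ implies $a^p \equiv b^p \pmod{p^{j+1}}$. By \eqref{eq:fermat}, $\nu(f)$ reduces to $\mu([f])$; in particular, $p\nu(f)=pa_f$ in $\bZ/p^{j+1}$.

We check the relations using Lemma~\ref{lem:rules}. Parts (a) and (d) give (M1) and (M4) at once. Parts (b) and (c) give (M2) and (M3):
\begin{align*}
\nu(f) &= (a_{f_1}+a_{f_2})^p - p \big( u_{f_1}+u_{f_2}+C(a_{f_1},a_{f_2}) \big) = \nu(f_1)+\nu(f_2), \\
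\nu(fg) &= a_f^p a_g^p - p (a_g^p u_f + a_f u_g) = \nu(f) a_g^p - p a_f u_g = \nu(f) \nu(g).
\end{align*}
Thus $[f] \mapsto \nu(f)$ is a measure lifting $\mu$.
\end{proof}

\section{The main result} \label{s:main}

\subsection{Overview}

Put $k=\bZ[1/m]$ and $R=\Theta(G,\Omega)[1/m]$. The maximal ideals of $k$ are the $pk$ with $p \nmid m$ prime. In this section we assume $\IND(m)$, so that \S \ref{s:fermat} applies to each such $p$, and also:
\begin{description}[align=right,labelwidth=1.75cm,leftmargin=!,font=\normalfont]
\item[$\GEN(m)$] The basic classes span a finitely generated $k$-submodule of $R$.
\end{description}
We show that $R$ is finite over $k$, compute its completions, and then identify $R$ itself.

\subsection{Finiteness}

The following is the only place where $\GEN(m)$ enters.

\begin{proposition} \label{prop:finite}
$R$ is finitely generated as a $k$-module.
\end{proposition}

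\begin{proof}
Choose basic classes $x_1, \ldots, x_s$ whose $k$-span contains all basic classes. Then $R_d=\Theta_d[1/m]$ is spanned by the monomials of degree $\le d$ in the $x_i$, and $R=\bigcup_d R_d$. For $d \ge 1$, let $J_d \subset k$ be the annihilator of the finitely generated module $M_d=R_d/R_{d-1}$. Since $R_{d+1}=R_1 R_d$, we have $J_d \subset J_{d+1}$.

Let $p \nmid m$ be prime and let $d>s(p-1)$. Every monomial of degree $d$ has a factor $x_i^p$, and $x_i^p \in R_1+pR_p$ by \eqref{eq:fermat} and Lemma~\ref{lem:size}. The monomial thus lies in $R_{d-1}+pR_d$. Hence $M_d=pM_d$, and Nakayama's lemma gives $J_d \not\subset pk$.

The ideal $\bigcup_d J_d$ therefore lies in no maximal ideal, and so contains~$1$. This means that $M_d=0$ for all large $d$, and so $R=R_d$ for some $d$.
\end{proof}

\subsection{Completions}

Let $n=\dim_{\bQ}(R \otimes \bQ)$, which we now know to be finite.

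\begin{proposition} \label{prop:local}
For every prime $p \nmid m$, we have $R \otimes \bZ_p \cong \bZ_p^n$ as $\bZ_p$-algebras.
\end{proposition}

\begin{proof}
By \eqref{eq:fermat}, the Frobenius endomorphism of the finite ring $R/pR$ fixes the generators $[f]$, so it is the identity. Thus $R/pR$ is reduced, hence a product of fields, and each of these is $\bF_p$. Say $R/pR=\bF_p^t$. By Proposition~\ref{prop:lift}, and since $m$ is a unit of $\bZ_p$, each of the $t$ projections $R \to \bF_p$ lifts to $\bZ_p$. We obtain an algebra map $R \otimes \bZ_p \to \bZ_p^t$ that is an isomorphism modulo $p$. It is surjective by Nakayama's lemma, and so splits as a map of modules. Its kernel $N$ then satisfies $N=pN$, and vanishes by Nakayama's lemma again. Comparing ranks gives $t=n$.
\end{proof}

\subsection{The main theorem}

We recall a classical fact.

\begin{lemma} \label{lem:split}
If all but finitely many primes split completely in a number field $K$ then $K=\bQ$.
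\end{lemma}

\begin{proof}
The Euler products of $\zeta_K(z)$ and $\zeta_{\bQ}(z)^{[K:\bQ]}$ differ in finitely many factors, each finite and non-zero at $z=1$. The zeta function of any number field has a simple pole at $z=1$ \cite[Ch.~VII, (5.11)]{Neukirch}, so $[K:\bQ]=1$.
\end{proof}

\begin{theorem} \label{mainthm1}
Assume $\IND(m)$ and $\GEN(m)$.
\begin{enumerate}
\item There is a ring isomorphism $(\mu_1, \ldots, \mu_n) \colon \Theta(G,\Omega)[1/m] \to \bZ[1/m]^n$.
\item For a map $f$ of transitive $G$-sets, each $\mu_i([f])$ is zero or a unit of $\bZ[1/m]$.
\item Suppose $r$ elements generate $\Theta(G,\Omega)[1/m]$ as a $\bZ[1/m]$-algebra, as happens if they generate the module in $\GEN(m)$. Then $n \le p^r$ for every prime $p \nmid m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout, $p$ denotes an arbitrary prime not dividing $m$.

(a) By Proposition~\ref{prop:local}, $R \otimes \bQ_p \cong \bQ_p^n$. Thus $R \otimes \bQ$ is reduced, and so is a product of number fields. For each factor $K$, the algebra $K \otimes \bQ_p$ is a factor of $\bQ_p^n$, which says that $p$ splits completely in $K$. Lemma~\ref{lem:split} now gives $R \otimes \bQ \cong \bQ^n$.

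Let $\mu_1, \ldots, \mu_n \colon R \to \bQ$ be the projections. They take values in $k$, because $R$ is finite over $k$ and $k$ is integrally closed. By Proposition~\ref{prop:local}, there are exactly $n$ homomorphisms $R \to \bZ_p$, namely the coordinates of the isomorphism there. The $\mu_i$ are distinct, so they are these coordinates. Hence $(\mu_1, \ldots, \mu_n) \colon R \to k^n$ is a map of finitely generated $k$-modules that becomes an isomorphism after completing at each maximal ideal. It is therefore an isomorphism.

(b) Suppose $a=\mu_i([f])$ is non-zero. By \eqref{eq:fermat} and Lemma~\ref{lem:size}, we have $a^p=a+pab$ for some $b \in k$. Thus $a^{p-1}=1+pb$, and so $a \notin pk$. As $p$ is arbitrary, $a$ is a unit.

(c) The ring $k^n$ has $n$ homomorphisms to $\bF_p$, and each is determined by its values on the $r$ generators.
\end{proof}

\section{Translation to Fra\"iss\'e classes} \label{s:struct}

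\subsection{Overview}

Theorem~\ref{mainthm} is a special case of Theorem~\ref{mainthm1}, stated in a different language. The passage between the two is taken from \cite[\S 6]{HS} and \cite[\S 4]{NS}. We include proofs to keep the paper self-contained.

\subsection{Fra\"iss\'e classes} \label{ss:fraisse}

Let $\fF$ be a non-empty class of finite relational structures. An \defn{amalgamation} of embeddings $A \to B$ and $A \to A'$ in $\fF$ is a structure $B' \in \fF$ with embeddings of $B$ and $A'$ that agree on $A$ and whose images cover $B'$. We count amalgamations up to isomorphism. We call $\fF$ a \defn{Fra\"iss\'e class} if it contains every structure that embeds in one of its members, it has finitely many isomorphism types of each size, and amalgamations always exist.

For such a class, the ring $\Theta(\fF)$ has one generator $[A \to B]$ for each embedding in $\fF$. The relations say that isomorphisms have class~$1$, that classes multiply under composition, and that
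\begin{equation} \label{eq:amalg}
[A \to B] = \sum_{B'} \, [A' \to B'],
\end{equation}
where $B'$ runs over the amalgamations of $A \to B$ with a given embedding $A \to A'$.

By Fra\"iss\'e's theorem \cite[\S 2.6]{Cameron}, there is a countable structure $\Omega$ whose finite substructures are, up to isomorphism, the members of $\fF$, and such that $G=\Aut(\Omega)$ is transitive on the set $\Omega^{[A]}$ of embeddings $A \to \Omega$, for each $A \in \fF$. The group $(G,\Omega)$ is oligomorphic.

\begin{proposition}[Harman--Snowden] \label{prop:dict}
There is a ring isomorphism $\Theta(\fF) \to \Theta(G,\Omega)$ sending $[A \to B]$ to $[\Omega^{[B]}/\Omega^{[A]}]$.
\end{proposition}

\begin{proof}
The orbits on $\Omega^{[B]} \times_{\Omega^{[A]}} \Omega^{[A']}$ are the sets $\Omega^{[B']}$, one for each amalgamation $B'$. Thus \eqref{eq:amalg} becomes an instance of (M4), and the homomorphism exists.

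We construct its inverse. Given a map $f \colon Y \to X$ of transitive $G$-sets, pick $y \in Y$ and finite sets $A \subset B \subset \Omega$ such that $f(y)$ and $y$ have stabilizers $G(A)$ and $G(B)$. This identifies $f$ with $\Omega^{[B]} \to \Omega^{[A]}$, and we send $[f]$ to $[A \to B]$. To see that the choices do not matter, suppose $A \subset A_1$ and $G(A)=G(A_1)$. Then $\Omega^{[A_1]} \to \Omega^{[A]}$ is bijective, so $A_1$ is the only amalgamation of $A \to A_1$ with itself, and $[A \to A_1]=1$ by \eqref{eq:amalg}. It follows that two choices $(A,B)$ and $(A_2,B_2)$ both give the same class as $(A \cup A_2, B \cup B_2)$. Changing $y$ only translates the choices by an element of $G$.

Extend this rule additively to all $Y$. Then (M1)--(M3) are immediate. For (M4), we may take $Y$ transitive, and identify $Y \to X \leftarrow X'$ with $\Omega^{[B]} \to \Omega^{[A]} \leftarrow \Omega^{[A']}$ by picking points over the same point of $X$. The relation is then \eqref{eq:amalg}. The two homomorphisms are inverse to each other on generators.
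\end{proof}

\subsection{The main theorem}

A \defn{marked structure} $(B,x)$ consists of a member $B$ of $\fF$ and an element $x \in B$; its class is $[B,x]=[B \setminus x \to B]$. It is \defn{minimal} if there is no $y \in B \setminus x$ for which $B$ is the only amalgamation of $B \setminus x$ and $B \setminus y$ over $B \setminus \{x,y\}$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
For finite $A \subset \Omega$, the group $G[A]/G(A)$ embeds in $\Aut(A)$, so $\IND(m)$ holds.

If $y$ shows that $(B,x)$ is not minimal then $[B,x]=[B \setminus y,x]$ by \eqref{eq:amalg}. By induction, every marked structure has the class of a minimal one. Now consider the basic class given by the orbit of a tuple $(b_1, \ldots, b_{\ell}, x)$. It equals $1$ if $x$ is one of the $b_i$, and otherwise corresponds to $[\{b_1, \ldots, b_{\ell},x\},x]$ under Proposition~\ref{prop:dict}. So there are at most $r$ basic classes other than~$1$. Hence $\GEN(m)$ holds and $\Theta(G,\Omega)$ is generated as a ring by $r$ elements. Theorem~\ref{mainthm1}(a,c) now gives the result.
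\end{proof}

\end{document}
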